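\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Local Approximation of Posterior Distributions of Planted Matchings in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

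\begin{abstract}
We show that Bayesian inference of a hidden matching between two random point sets in $\R^d$ is a local problem when the noise is comparable to the spacing of the points.
Specifically, we attach to a bounded window a kernel which follows each point of the window separately and describes all arrivals from outside by one Poisson cluster.
We prove that the match probabilities computed from this kernel approximate those of the full posterior, uniformly in large sample sizes, as the window grows.
This holds in every dimension, for every positive noise density, and for both exact and partial matchings.
We also prove that averaged statistics of the posterior converge almost surely, and that their limits are continuous in the noise level.
These results answer two questions of Fan, Wee and Yang, who treated dimension one.
Their common source is a theorem that the infinite-volume posterior has a trivial tail.
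\end{abstract}

\section{Introduction}
In a planted matching problem one observes two unlabeled point sets, the second a noisy copy of the first, and seeks the correspondence between them.
The geometric form of the problem was introduced for particle tracking in \citep{CKKVZ}.
If $n$ points occupy a fixed region of $\R^d$, the critical size of the noise is $n^{-1/d}$.
At this scale a typical point has several plausible partners, and the appropriate answer is a posterior probability for each.
In this work, we show that these probabilities are determined by nearby data.

Recovery thresholds for Gaussian data are given in \citep{KNW}, and minimax error rates for general noise are found, up to constants, in \citep{SO}.
Much sharper information is available when the edge weights are independent \citep{MMX,DWXY}, but those models are locally tree-like and the geometric model is not.
The algorithm of \citep{JSV} approximates posterior probabilities in polynomial time; it reads the whole sample and does not identify a limit.

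The closest earlier work is \citep{FWY}, which poses two questions at the critical scale.
Can the posterior law of the partner of a point be approximated from a bounded number of neighboring points?
Does the empirical distribution of these laws have a limit as $n\to\infty$?
That work gives answers for $d=1$, under growth and symmetry conditions on the noise, and leaves $d\ge2$ open.
For exact matchings its algorithm first sorts all the data.
The authors ask what global information could replace sorting in higher dimensions, and whether phase transitions intervene there.

The exact model is the difficult one.
When points may go unmatched, the posterior is a monomer--dimer measure, for which uniqueness methods are classical \citep{HL,vdB}.
When every point is matched, there can be infinitely many Gibbs measures even on the line \citep{BR}, and related lattice models have macroscopic loops in three or more dimensions \citep{Taggi,KTW}.
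One therefore cannot expect decay of correlations under arbitrary boundary conditions.
A general route to local inference on amenable graphs is given in \citep{EM}, but it requires that a positive fraction of the hidden variables be revealed.
Here nothing is revealed, and no noise level is excluded.

Our starting point is the kernel density for random persistence diagrams of \citep{MM}.
That kernel is the law of a union of two random sets.
Each prominent feature contributes an independent singleton, which vanishes if its perturbation crosses the diagonal, while the features along the diagonal are replaced by a single cluster of independent draws.
(Likelihoods of this form also describe missed detections and clutter in \citep{Mahler}.)
We let the boundary of a window take the place of the diagonal.
The resulting kernel is an exact likelihood for the data in the window, and its terms define our local estimator.
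Moreover, two samples from it can be exchanged along any alternating path, including a path which leaves the window.
This symmetry is what allows us to control infinite paths.

We answer both questions of \citep{FWY} affirmatively for every $d$, and no global information is needed, even for $d=1$.
The main step shows that the true matching far from the origin carries no information beyond that in the data.
Several ideas in its proof have precedents.
Swapping infinite components of two samples is due to \citep{Sheffield} and, for dimers in three dimensions, to \citep{CSW}.
Joining two components with different statistics is in the spirit of \citep{LS}, and decorrelation by revealing a variable follows \citep{Montanari}.
These ideas leave open the case in which two samples differ along exactly one infinite path.
We exclude it by an exchange among four samples.

Section \ref{sect:background} describes planted matchings, and Section \ref{sect:stationary} introduces their stationary version.
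In Subsection \ref{subsect:construction} we construct the kernel (Thm.~\ref{thm:kernel}) and state tail triviality (Thm.~\ref{thm:tail}) and local approximation (Thm.~\ref{thm:local}).
Subsection \ref{subsect:examples} gives examples, and Subsection \ref{subsect:accuracy} treats limits of posterior statistics (Thm.~\ref{thm:limit}).
Section \ref{sect:discussion} contains a discussion.
The proofs of Thms.~\ref{thm:tail}--\ref{thm:limit} are in the appendices.

\section{Planted Matching Background}\label{sect:background}
We measure length in units of the typical spacing, so that $n$ points occupy a region of volume of order $n$.
Points are of two types, $X$ and $Y$.

\begin{defn}
An \emph{edge} is either a \emph{pair} $(x,y)$, with one endpoint of each type in $\R^d$, or a \emph{single} $(x,\emptyset)$ or $(\emptyset,y)$, with one endpoint.
A \emph{matching} $M$ is a set of edges with distinct endpoints, finitely many of which lie in any bounded set.
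Its \emph{data} $D=(X,Y)$ is the set of these endpoints with their types, and we call $M$ a matching of $D$.
An edge is \emph{inside} $C\subset\R^d$ if all its endpoints lie in $C$.
\end{defn}

\begin{defn}\label{defn:model}
Fix $s\in(0,1]$ and a function $\tau\ge0$ on $\R^d\times\R^d$ with locally integrable marginals.
In the \emph{Poisson model}, latent pairs form a Poisson process of intensity $\tau$, and each endpoint is retained independently with probability $s$.
The resulting planted matching $M$ is a Poisson process of edges with intensity
\[
\rho(x,y)=s^2\tau(x,y),\quad
\rho(x,\emptyset)=s(1-s)\!\int\!\tau(x,y)\,dy,\quad
\rho(\emptyset,y)=s(1-s)\!\int\!\tau(x,y)\,dx.
\]
In the \emph{fixed-size model}, $s=1$, the function $\tau$ has integral $n$, and $M$ consists of $n$ independent pairs with density $\tau/n$.
The model is \emph{exact} if $s=1$ and \emph{partial} otherwise.
\end{defn}

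Only $D$ is observed.
When $D$ is finite, the posterior probability of a matching $A$ of $D$ is proportional to $\prod_{e\in A}\rho(e)$.

\begin{defn}
For $x\in X$, put $\Delta_x=y-x$ if $(x,y)\in M$, and $\Delta_x=\emptyset$ if $x$ is single.
The \emph{posterior marginal} $P_x$ is the conditional law of $\Delta_x$ given $D$.
\end{defn}

Conditional probabilities of statements about data points are always taken after numbering the points measurably.
We compare matchings through the following construction.

\begin{defn}\label{defn:swap}
The \emph{superposition} of two matchings $(A,A')$ of the same data is the multigraph formed by the edges of both.
Every point lies on exactly two of its edges.
Its components are therefore even cycles (including doubled pairs), finite paths with a single at each end, and infinite paths.
We orient pairs of $A$ from $X$ to $Y$, and pairs of $A'$ from $Y$ to $X$.
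To \emph{swap} a component is to exchange its edges between $A$ and $A'$.
\end{defn}

\section{Stationary Random Matchings}\label{sect:stationary}
Near a typical point, a large sample resembles the following model.
Write $C_L=[-L/2,L/2)^d$.
Side lengths are always odd integers, so that $C_L$ is a union of unit cells $z+C_1$ with $z\in\Z^d$.

\begin{defn}
Let $w$ be a probability density on $\R^d$ and let $t>0$.
The \emph{stationary model} with parameters $(t,s,w)$ is the Poisson model with $\tau(x,y)=t\,w(y-x)$.
\emph{Replicas} are matchings which, given $D$, are independent and have the conditional law of $M$.
\end{defn}

\begin{defn}
For a bounded Borel set $C$, let $\F_C$ be the $\sigma$-algebra generated by $D\cap C$.
Let $\G_C$ be generated by $D$ and the edges of $M$ which are not inside $C$.
Put $\F=\sigma(D)$ and $\T=\bigcap_L\G_{C_L}$, so that $\F_C\subset\F\subset\T\subset\G_C$.
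\end{defn}

Thus $\T$ consists of the events which are unaffected when finitely many points are rematched.
We use three standard facts, for which see \citep{LP}.
First, the \emph{Mecke equation} states that in the Poisson model, for $h\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{e_1,\dots,e_k\in M\\ \text{distinct}}}h(e_1,\dots,e_k,M)
=\int\E\,h\big(e_1,\dots,e_k,M\cup\{e_1,\dots,e_k\}\big)\prod_i\rho(e_i)\,de_i.
\end{equation}
Second, the stationary model is ergodic under $\Z^d$, so averages of an integrable function of $M$ over the lattice translations in $C_L$ converge in $L^1$ to its mean.
Third, if $F(x,x')\ge0$ is a translation-equivariant function of any stationary configuration containing $X$, then
\begin{equation}\label{eq:mtp}
\E\sum_{x\in X\cap C_1}\sum_{x'\in X}F(x,x')=\E\sum_{x'\in X\cap C_1}\sum_{x\in X}F(x,x').
\end{equation}
This \emph{mass transport} identity follows by splitting $\R^d$ into unit cells.

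\begin{prop}\label{prop:drift}
Let $A,A'$ be matchings of $D$, and let $g$ be a function from the possible edges on $D$ to $[0,1]$.
Suppose that $(D,g,A,A')$ is stationary and that $D$ has finite intensity.
For $x\in X$, set
\begin{equation}\label{eq:xi}
\xi(x)=g(\text{edge of $A$ at $x$})-g(\text{edge of $A'$ at $x$}).
\end{equation}
Almost surely, every infinite path of $(A,A')$ is bi-infinite, and the forward and backward averages of $\xi$ along it converge to a common limit, called its \emph{drift}.
If $X_\infty$ denotes the set of $X$-points on infinite paths, then
$\E\sum_{x\in X_\infty\cap C_1}\xi(x)=\E\sum_{x\in X_\infty\cap C_1}\mathrm{drift}(x)$.
\end{prop}
\begin{proof}
Let each $X$-point of a one-sided infinite path send unit mass to the first $X$-point of that path.
The latter receives infinite mass, so Eq.~\eqref{eq:mtp} excludes such paths.
Moving to the next $X$-point along the path is then an equivariant bijection of $X_\infty$.
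Write $\omega$ for the configuration.
By Eq.~\eqref{eq:mtp}, this move preserves the finite measure $h\mapsto\E\sum_{x\in X_\infty\cap C_1}h(\omega-x)$.
Birkhoff's theorem, applied to the move and its inverse, gives the remaining claims.
\end{proof}

\section{Kernel Posterior Approximation}

\subsection{Construction}\label{subsect:construction}
Fix a bounded Borel window $C$.
The partner of a point of $C$ may lie across the boundary.
We record that this happens, but not where the partner is.

\begin{defn}\label{defn:state}
A \emph{local state} $m$ consists of a \emph{boundary set} $B\subset D\cap C$ and a matching $m^\circ$ of $(D\cap C)\setminus B$.
Its weight and probability are
\begin{equation}\label{eq:Pi}
W(m)=\prod_{e\in m^\circ}\rho(e)\prod_{\zeta\in B}u(\zeta),\qquad
\Pi_C(m)=\frac{W(m)}{Z_C},\qquad Z_C=\sum_mW(m),
\end{equation}
where $u(x)=\int_{C^c}\rho(x,y)\,dy$ for $X$-points and $u(y)=\int_{C^c}\rho(x,y)\,dx$ for $Y$-points.
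The local state of a matching of $D$ consists of its edges inside $C$ and the set of points of $C$ with partners outside $C$.
\end{defn}

We regard each $\zeta\in B$ as carrying a one-ended edge of weight $u(\zeta)$, called a \emph{stub}.
Defn.~\ref{defn:swap} then applies to local states, and swapping any component of $(m,m')$ preserves $\Pi_C(m)\Pi_C(m')$.

Given $X\cap C=\{x_1,\dots,x_k\}$, put $\rho_X(x)=\rho(x,\emptyset)+\int\rho(x,y)\,dy$ and, for $y\in C$,
\[
q_j=\frac{\int_C\rho(x_j,y')\,dy'}{\rho_X(x_j)},\qquad
k_j(y)=\frac{\rho(x_j,y)}{\int_C\rho(x_j,y')\,dy'},\qquad
\lambda(y)=\rho(\emptyset,y)+u(y).
\]

\begin{theorem}\label{thm:kernel}
The following hold in the Poisson model.
\begin{enumerate}
\item[(a)] Given $X\cap C$, the set $Y\cap C$ is the union of independent singletons, the $j$-th present with probability $q_j$ and then having density $k_j$, and an independent Poisson cluster of intensity $\lambda$.
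Its Janossy density is
\begin{equation}\label{eq:kernel}
e^{-\int_C\lambda}\sum_{J,\gamma}\ \prod_{j\in J}q_jk_j(\gamma(j))\prod_{j\notin J}(1-q_j)\prod_{y\in(Y\cap C)\setminus\gamma(J)}\lambda(y)
=\frac{e^{-\int_C\lambda}\,Z_C}{\prod_j\rho_X(x_j)},
\end{equation}
where $J\subset\{1,\dots,k\}$ and $\gamma:J\to Y\cap C$ is injective.
\item[(b)] Given $\F_C$, the local state of $M$ has law $\Pi_C$.
\item[(c)] Given $\G_C$, the local state of $M$ has law $\Pi_C(\,\cdot\mid B)$, where $B$ is its boundary set.
That is, the edges inside $C$ have law proportional to $\prod\rho(e)$ on matchings of $(D\cap C)\setminus B$.
\end{enumerate}
Part (c) also holds in the fixed-size model.
\end{theorem}
\begin{proof}
The edges with an $X$-endpoint in $C$ are an independent marking of $X\cap C$, which gives the singletons.
The other edges are independent of these, and their $Y$-endpoints in $C$ are Poisson with intensity $\lambda$.
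Summing over the possible origins of the points of $Y\cap C$ gives the left side of Eq.~\eqref{eq:kernel}.
The right side follows on expanding $\lambda$ and $1-q_j=(\rho(x_j,\emptyset)+u(x_j))/\rho_X(x_j)$.

The edges inside $C$ and the boundary set are independent finite Poisson processes with intensities $\rho$ and $u$.
Their joint Janossy density is a constant multiple of $W$.
Forgetting the local state leaves the coordinates of the points unchanged, so (b) follows by normalizing.

The edges inside $C$ are independent of all other edges, and conditioning them on their endpoints gives (c).
In the fixed-size model, given the other pairs, the pairs inside $C$ are independent with density proportional to $\rho$ on $C\times C$, and the conclusion is the same.
\end{proof}

For a pair $e$ of data points inside $C$, define
\begin{equation}\label{eq:ppm}
p_C^-(e)=\Pi_C(e\in m^\circ),\qquad p_C^+(e)=\Pi_C(e\in m^\circ\mid B),
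\end{equation}
where $B$ is the boundary set of $M$.
Both are set to zero for other pairs, and whenever a denominator vanishes.
The first quantity is computed from the data in the window, while the second uses the true matching outside it.

We consider a sequence of finite models with a fixed $s\in(0,1]$ and intensities $\tau_n$, under the following assumptions.
\begin{enumerate}
\item[(A1)] $w$ is a probability density on $\R^d$ with $0<w<\infty$ everywhere.
\item[(A2)] For some integrable $f\ge0$, we have $n^{-1}\iint|\tau_n(x,y)-f(n^{-1/d}x)\,w(y-x)|\,dx\,dy\to0$.
\item[(A3)] The $n$-th model is the Poisson model or the fixed-size model with intensity $\tau_n$.
\end{enumerate}
No moment, symmetry or continuity condition is imposed.
Our main theorem concerns the stationary model, and is proved in Appendix \ref{app:tail}.

\begin{theorem}\label{thm:tail}
Let $d\ge1$, $t>0$ and $s\in(0,1]$, and assume (A1).
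In the stationary model, $\T=\F$ up to null sets.
Consequently, for each bounded set, the laws of the edges inside it under $\Pi_{C_R}$ and under $\Pi_{C_R}(\,\cdot\mid B)$ converge almost surely, as $R\to\infty$, to the same limit, which is their law given $D$.
\end{theorem}

To define the estimator, tile $\R^d$ by translates of $C_R$.
For $x$ in a tile $C$, let $\widehat P_x$ give mass $p_C^-(x,y)$ to $y-x$ for each $y\in Y\cap C$, and the remaining mass to $\emptyset$.

\begin{theorem}\label{thm:local}
Assume (A1)--(A3), and let $\eps>0$.
For every sufficiently large $R$ there is $c>0$ such that, for all large $n$,
\[
\P\Big[\frac1n\sum_{x\in X}\TV(P_x,\widehat P_x)>\eps\Big]\le e^{-cn}.
\]
\end{theorem}

\begin{remark}
The side $R$ does not depend on $n$.
By Lemma \ref{lem:sum}, tiles with more than $k$ points may be skipped at an additional cost $\eps$, with $k$ also independent of $n$.
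Once the points are assigned to tiles, the estimator then takes $O(n)$ arithmetic operations and evaluations of $\rho$ and $u$.
\end{remark}

\subsection{Examples}\label{subsect:examples}

\begin{example}
Suppose that $s=1$ and that the window contains one point of each type.
Then
\[
p_C^-(x,y)=\frac{\rho(x,y)}{\rho(x,y)+u(x)u(y)}.
\]
Two nearby points deep inside the window are almost certainly matched.
Near the boundary, the kernel allows that the partner of $x$ has left and that $y$ belongs to the cluster.
\end{example}

\begin{example}
Draw $n$ points from any probability density $f$, and perturb them by independent errors of the form $n^{-1/d}v$, where $v$ has density $w$.
After rescaling, $\tau_n(x,y)=f(n^{-1/d}x)w(y-x)$, so (A2) holds trivially.
This includes the Gaussian model of \citep{KNW} at critical noise in fixed dimension.
\end{example}

\begin{example}
In the exact model of \citep{FWY}, with spatial density $\Lambda$ and noise density $w=e^{-V}$, the rescaled intensity is a multiple of
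$\sqrt{\Lambda(n^{-1/d}x)\Lambda(n^{-1/d}y)}\,w(y-x)$.
By the Cauchy--Schwarz inequality, the $L^1$ distance from this function to $\Lambda(n^{-1/d}x)w(y-x)$ is at most
\[
n\int w(v)\,\big\|\sqrt\Lambda(\cdot+n^{-1/d}v)-\sqrt\Lambda\big\|_2\,dv=o(n).
\]
Hence the multiple tends to one, and (A2) holds with $f=\Lambda$.
Their partial model is our Poisson model with $f=\Lambda/(1-s)^2$.

For $d=1$, they observe that a posterior over bijections between equally many nearby points fails.
Such a rule prescribes the net flow of pairs through the window, generally at the wrong value.
There is no conflict with Thm.~\ref{thm:local}, because $\Pi_C$ sums over all values of the flow.
\end{example}

\subsection{Measures of Accuracy}\label{subsect:accuracy}
We now turn to the statistical behavior of the posterior.

\begin{defn}
A \emph{score} is a bounded measurable function $\varphi(P,\Delta)$ of a probability measure $P$ on $\R^d\cup\{\emptyset\}$ and a point $\Delta$ of that space.
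We require it to be uniformly continuous in $P$ for total variation, with a modulus independent of $\Delta$.
In the stationary model, put
\[
\Phi(t,s,w)=\E\sum_{x\in X\cap C_1}\varphi(P_x,\Delta_x),\qquad \Phi(0,s,w)=0.
\]
\end{defn}

Scores include the bounded matching costs of \citep{FWY}.
For instance, $P(\{\Delta\})$ is the probability assigned to the truth, and $\max_vP(\{v\})$ is the success probability of the best guess.

\begin{theorem}\label{thm:limit}
Assume (A1)--(A3).
For every score, almost surely,
\[
\frac1n\sum_{x\in X}\varphi(P_x,\Delta_x)\longrightarrow\int_{\R^d}\Phi(f(z),s,w)\,dz.
\]
\end{theorem}

\begin{cor}\label{cor:continuity}
The function $\Phi$ is jointly continuous in $t>0$, $s\in(0,1]$ and $w$, where $w$ ranges over the densities satisfying (A1) with the $L^1$ metric.
In particular, the limiting Bayes accuracy has no jump as the noise level varies, and the exact model is the limit of the partial ones.
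\end{cor}

\section{Discussion and Conclusions}\label{sect:discussion}
A kernel made of individual singletons and one boundary cluster recovers the posterior marginals of a planted matching in every dimension.
It gives a linear-time approximation of any fixed accuracy, a deterministic limit for posterior statistics, and continuity of that limit in the parameters.

Two matters remain open.
The proof of Thm.~\ref{thm:tail} is by contradiction and gives no bound on $R$ in terms of $\eps$, whereas \citep{FWY} obtain explicit bounds for their algorithms on the line.
Also, we do not decide whether two replicas can differ along infinite paths, as the lattice results suggest for $d\ge3$ and large noise.
Our theorems show that such a transition, if present, neither destroys locality nor causes a jump in accuracy.

\appendix
\section{Proof of Theorem \ref{thm:tail}}\label{app:tail}
We work in the stationary model.
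For pairs $e$ of data points, put
\[
p(e)=p(e;D)=\P[e\in M\mid\F],\qquad g(e)=\P[e\in M\mid\T],
\]
and put $g=0$ on singles.
By Thm.~\ref{thm:kernel} and martingale convergence, for each $z\in\R^d$ we have $p^-_{z+C_r}\to p$ and $p^+_{z+C_r}\to g$ almost surely.
Using Fubini's theorem, we take as our versions the values of these limits which are common to almost all $z$ (and zero if there is none).
Both versions are translation equivariant.
Moreover, $g$ is unchanged by finite rematchings of $M$, so it is $\G_C$-measurable for every $C$.
The same construction makes the law of $M$ given $D$ equivariant, so replicas are jointly stationary.

Both $\E\sum_{x\in C_1,y}p^\pm_{C_r}(x,y)$ equal the mean number of pairs of $M$ from $C_1$ to $C_r$.
Scheff\'e's lemma therefore gives
\begin{equation}\label{eq:scheffe}
\delta(r):=\E\sum_{x\in X\cap C_1,\ y\in Y}\big(|p^-_{C_r}-p|+|p^+_{C_r}-g|\big)(x,y)\longrightarrow0.
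\end{equation}
With sums over the same range, define
\[
Q_+=\E\sum g^2,\qquad Q_-=\E\sum p^2=\E\sum gp,\qquad \kappa=Q_+-Q_-=\E\sum(g-p)^2.
\]
Our main task is to show that $\kappa=0$.
For a matching $A$ of $D$, write
\[
\Sigma_L(A)=\sum_{(x,y)\in A,\ x\in C_L}g(x,y),\qquad n_L=|X\cap C_L|.
\]
Let $M,M'$ be replicas, with $g$ computed from $M$.
The first two lemmas show that, if $\kappa>0$, then $g$ distinguishes $M$ from $M'$ and does so along infinite paths.

\begin{lemma}\label{lem:lln}
In $L^1$, we have $L^{-d}\Sigma_L(M)\to Q_+$ and $L^{-d}\Sigma_L(M')\to Q_-$.
\end{lemma}
\begin{proof}
Below, $e$ and $e'$ range over pairs with $X$-endpoint in $C_L$.
The ergodic theorem gives the first claim.
It also shows that $L^{-d}\E[\Sigma_L(M')\mid M]=L^{-d}\sum_eg(e)p(e)\to Q_-$.
The conditional variance of $\Sigma_L(M')$ given $M$ is at most
\[
V_L=\sum_{e,e'}\big|\P[e,e'\in M\mid\F]-p(e)p(e')\big|,
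\]
so it suffices to prove that $\E V_L=o(L^{2d})$.

Terms in which $e$ and $e'$ share an endpoint contribute at most $3n_L$.
For the others, apply Eq.~\eqref{eq:mecke} in $e'$, condition on the remaining data, and apply Eq.~\eqref{eq:mecke} in reverse.
For $h\ge0$, this gives
\[
\E\sum_{e\ne e'\in M}h(e,e',D)=\E\sum_{e'\in M}\ \sum_{e\text{ disjoint from }e'}p(e;D\setminus e')\,h(e,e',D).
\]
Thus $\P[e,e'\in M\mid\F]=p(e')\,p(e;D\setminus e')$, and the disjoint terms contribute
\begin{equation}\label{eq:pin}
\E\sum_{e'\in M}\ \sum_{e\text{ disjoint from }e'}|p(e;D\setminus e')-p(e;D)|.
\end{equation}
For $x\in z+C_1$ with $z\in\Z^d$, let $p_r(x,y)=p^-_{z+C_r}(x,y)$.
Put $U(D)=\sum_e|p-p_r|(e;D)$, so that $U\le2n_L$ and $\E U\le\delta(r)L^d$.
Replacing $p$ by $p_r$ in Eq.~\eqref{eq:pin} costs at most
\[
\E\sum_{e'\in M}U(D\setminus e')+\E[n_LU(D)]\le2t\,\delta(r)L^{2d}+O(L^{3d/2}).
\]
Here we used Eq.~\eqref{eq:mecke} for the first term, and $\mathrm{Var}(n_L)\le tL^d$ for the second.
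After the replacement, the sum over the pairs $e$ at a given $x\in z+C_1$ is at most $2$, and it vanishes unless $e'$ has an endpoint in $z+C_r$.
The total is therefore $O_r(L^d)$.
Let $L\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:infinite}
Define $\xi$ and $X_\infty$ for $(M,M')$ as in Prop.~\ref{prop:drift}.
Then $L^{-d}\sum_{x\in X_\infty\cap C_L}\xi(x)\to\kappa$ in $L^1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lln}, the claim holds with $X$ in place of $X_\infty$.
Components of diameter less than $r$ which meet $C_L$ lie inside $C=C_{L+2r}$.
Condition on $\G_C$ and on the corresponding $\sigma$-algebra $\G'_C$ of $M'$.
This fixes $g$, and by Thm.~\ref{thm:kernel}(c), swapping one such component preserves the conditional probability.
The swap negates the contribution of that component and leaves the others unchanged.
Cross terms therefore vanish, and the total contribution of these components has second moment $O_r(L^d)$.
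The $X$-points on finite components of diameter at least $r$ have intensity tending to zero as $r\to\infty$.
\end{proof}

Now swap each infinite path of $(M,M')$ independently with probability $1/2$, and call the result $(N,N')$.
We keep the original $g$.
The configuration $\omega=(D,g,N,N')$ is stationary.
The next lemma uses the kernel to show that swapping preserves the local Gibbs property.

\begin{lemma}\label{lem:gibbs}
For every $r$, the law of $\omega$ is preserved when the edges of $N$ inside $C_r$ are replaced by a random matching of their endpoints, chosen with probability proportional to $\prod\rho(e)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be this Markov operator.
Take $\ell\ge r$ and a function $h$ with $|h|\le1$ which depends only on the points, the values of $g$, and the edges of $N$ and $N'$ inside $C_\ell$.
It suffices to prove that $\E(h-\Gamma h)=0$.
Tile $C=C_{k\ell}$ by $k^d$ translates of $C_\ell$, and let $S$ be the sum of the corresponding translates of $h-\Gamma h$.
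For fixed $D$ and $g$, this sum is a function $S(\mu,\mu')$ of the local states of $N,N'$ in $C$.

Suppose first that $(\mu,\mu')$ has law $\Pi_C\otimes\Pi_C$.
Condition on everything except the edges of $\mu$ inside the $k^d$ translates of $C_r$.
The summands of $S$ are then independent and centered, and each ranges over an interval of length at most $2$.
By Hoeffding's lemma, for real $\beta$,
\begin{equation}\label{eq:hoeffding}
\sum_{\mu,\mu'}\Pi_C(\mu)\Pi_C(\mu')e^{\beta S(\mu,\mu')}\le e^{k^d\beta^2/2}.
\end{equation}

We transfer this bound to the actual law.
Let $m,m'$ be the local states of $M,M'$, with boundary sets $B,B'$, and let $\pi$ be the law of the boundary set under $\Pi_C$.
Given $\G_C\vee\G_C'$, the probability of $(m,m')$ is $\Pi_C(m)\Pi_C(m')/(\pi(B)\pi(B'))$.
The local states $(\mu,\mu')$ of $(N,N')$ arise by swapping certain components of $(m,m')$.
These are pieces of infinite paths, so each has a stub at both ends.
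Swapping such a piece changes whether its end points belong to the first boundary set, unless the piece is one point with two stubs, in which case nothing changes.
Hence $B,B',\mu,\mu'$ determine which pieces were swapped, and so determine $m,m'$.
Since swaps preserve the product of weights,
\[
\P[\mu,\mu'\mid\G_C\vee\G'_C]\le\frac{\Pi_C(\mu)\Pi_C(\mu')}{\pi(B)\pi(B')}.
\]
The conditioning fixes $D$ and $g$, so Eq.~\eqref{eq:hoeffding} yields $\E[\pi(B)\pi(B')e^{\beta S}]\le e^{k^d\beta^2/2}$.
By Jensen's inequality and stationarity,
\begin{equation}\label{eq:jensen}
\beta k^d\,\E(h-\Gamma h)\le k^d\beta^2/2+2\,\E[-\log\pi(B)].
\end{equation}

By Thm.~\ref{thm:kernel}(b), $\pi$ is the law of $B$ given $\F_C$.
Compare it with the law which selects each point independently with probability $\eta\in(0,1)$.
Nonnegativity of relative entropy gives
\[
\E[-\log\pi(B)]\le\E|B|\log\frac1\eta+\E|D\cap C|\log\frac1{1-\eta}.
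\]
Here $\E|D\cap C|\le2t|C|$, while $\E|B|\le2t\int w(v)\,|C\setminus(C-v)|\,dv=o(|C|)$ by dominated convergence.
As $\eta$ is arbitrary, the last term of Eq.~\eqref{eq:jensen} is $o(k^d)$.
Thus $\beta\,\E(h-\Gamma h)\le\beta^2/2$ for every real $\beta$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:one}
If $\kappa>0$, then $(M,M')$ has exactly one infinite path almost surely.
\end{lemma}
\begin{proof}
There is at least one by Lemma \ref{lem:infinite}.
Suppose that the invariant event of having two or more has positive probability.
Apply Prop.~\ref{prop:drift} conditionally on this event.
Together with Lemma \ref{lem:infinite}, it shows that with positive probability there are two infinite paths, one of which has nonzero drift.
Swapping a path negates its drift.
So, with positive probability, $(N,N')$ has two paths with different drifts.

For a large fixed $r$, with positive probability two such paths contain pairs $(x,y)\in N$ and $(x',y')\in N$, respectively, both inside $C_r$.
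By (A1), the resampling of Lemma \ref{lem:gibbs} has positive probability of replacing these by $(x,y')$ and $(x',y)$ and changing nothing else.
This creates a path with the past of the first path and the future of the second.
Its backward and forward averages differ.
By Lemma \ref{lem:gibbs}, such a path occurs in $\omega$ with positive probability, contrary to Prop.~\ref{prop:drift}.
\end{proof}

To exclude a single path, we exchange long finite pieces of it.
A \emph{segment} of $(A,A')$ is an oriented path $x_0,y_0,x_1,\dots,x_k,y_k$ with distinct vertices and $k\ge1$, where $(x_i,y_i)\in A$ and $(x_i,y_{i-1})\in A'$.
Its \emph{value} is
\[
\sum_{0<i<k,\ x_i\in C_L}\big(g(x_i,y_i)-g(x_i,y_{i-1})\big).
\]
Given constants $K_1,K_2\ge1$, we say that the segment \emph{runs from $a$ to $b$} if $(x_0,y_0)$ and $(x_k,y_k)$ are inside the balls of radius $K_1$ about $a$ and $b$, respectively.
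Such a ball is \emph{tame} if it contains at most $K_2$ data points and every pair of data points inside it has $K_2^{-1}\le\rho\le K_2$.
Given $\theta>0$, let $\A^+(A,A')$ be the event that both balls are tame and some segment of $(A,A')$ from $a$ to $b$ has value at least $\theta L^d$.
Define $\A^-(A,A')$ in the same way, with value at most $-\theta L^d$.

\begin{lemma}\label{lem:tournament}
Suppose that $\kappa>0$, and let $M,M',M''$ be replicas, with $g$ computed from $M$.
There are $\theta,K_1,K_2$ such that, for every large $L$, some $a,b\in\R^d$ satisfy
\[
\P\big[\A^+(M,M')\cap\A^-(M'',M)\big]\ge1/12.
\]
\end{lemma}
\begin{proof}
Consider the unique infinite path of $(M,M')$.
For $z\in\R^d$, let $[z]$ be its $X$-point nearest to $z$, with ties broken lexicographically.
Take $a,b,z$ independent and uniform in $C_L$.
Let $I$ be the set of $X$-points strictly between $[a]$ and $[b]$ on the path, and let $\iota$ be the proportion of $z\in C_L$ with $[z]\in I$.
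We claim that
\begin{equation}\label{eq:between}
L^{-d}\sum_{x\in I\cap C_L}\xi(x)-\kappa\iota\to0\ \text{ in }L^1,\qquad
\limsup_{L\to\infty}\P[\iota\le\eta]\le2\eta\quad(\eta>0).
\end{equation}

Fix $r$, and let $J(z)$ be the smallest interval of the path which contains $[z]$ and $X_\infty\cap(z+C_r)$.
It is finite.
By stationarity, neither the law of its maximal distance from $z$ nor the law of $|[a]-a|$ depends on $L$.
Hence the probability that $[a]$ or $[b]$ lies in $J(z)$ tends to zero.
Outside this event, the points of $X_\infty\cap(z+C_r)$ lie in $I$ exactly when $[z]$ does.
Now $L^{-d}\sum_{I\cap C_L}\xi$ is the average over $z$ of $r^{-d}\sum_{I\cap(z+C_r)}\xi$, up to an $L^1$ error $O(r/L)$.
By the Cauchy--Schwarz inequality, we may replace the latter expression by
\[
\one\{[z]\in I\}\ r^{-d}\sum_{x\in X_\infty\cap(z+C_r)}\xi(x)
\]
at a cost tending to zero as $L\to\infty$.
Letting $r\to\infty$ and using Lemma \ref{lem:infinite} proves the first claim.

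For the second claim, fix the configuration and let $\nu$ be the law of $[z]$ on the ordered path.
Its largest atom $\nu_*$ satisfies $\E\nu_*^2\le\P[[a]=[b]]\to0$.
Represent $[a]$ and $[b]$ as quantiles of $\nu$ at independent uniform variables $U,U'\in[0,1]$.
Then $\iota\ge|U-U'|-2\nu_*$, and the claim follows.

Name the three replicas $M_1,M_2,M_3$, and let $g_i$ be computed from $M_i$.
The points $[a],[b]$ and the set $I$ are the same for $(M_i,M_j)$ as for $(M_j,M_i)$, while the orientations are opposite.
Apply Eq.~\eqref{eq:between} to all six ordered couples.
For small $\theta$ and large $L$, the following holds with probability at least $3/4$.
For each couple we have $[a]\ne[b]$, and whenever $[a]$ precedes $[b]$ in $(M_i,M_j)$, the segment with $x_0=[a]$ and $x_k=[b]$ has value at least $\theta L^d$ for $g_i$ and at most $-\theta L^d$ for $g_j$.
By stationarity, we can choose $K_1$ and then $K_2$, independently of $L$, so that with probability at least $3/4$ both balls are tame and all these segments run from $a$ to $b$.

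On the intersection of the two events, draw an arrow $i\to j$ when $[a]$ precedes $[b]$ in $(M_i,M_j)$.
Every orientation of a triangle contains a directed path $l\to i\to j$ through all three vertices.
For these indices, $\A^+(M_i,M_j)\cap\A^-(M_l,M_i)$ holds with $g=g_i$.
By exchangeability, each of the six such events has probability at least $1/12$.
Finally, fix values of $a,b$ for which the probability is at least its average.
\end{proof}

The last lemma is a statement about finite sets.
Fix $D$, $g$, a window $C$ and a boundary set $B$.
Segments of local states are understood to consist of pairs inside $C$.

\begin{lemma}\label{lem:exchange}
Consider quadruples $(m_0,m_1,m_2,m_3)$ of local states in which $m_0$ and $m_3$ have boundary set $B$.
There is a map from the quadruples satisfying $\A^+(m_0,m_1)\cap\A^-(m_2,m_3)$ to the set of all such quadruples, with the following properties.
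\begin{enumerate}
\item[(i)] It multiplies $\prod_iW(m_i)$ by at least $K_2^{-8}$.
\item[(ii)] It decreases $\Sigma_L(m_0^\circ)+\Sigma_L(m_3^\circ)$ by at least $2\theta L^d-3$.
\item[(iii)] Every quadruple has at most $2^8K_2^8$ preimages.
\end{enumerate}
\end{lemma}
\begin{proof}
By a fixed rule, choose a segment $x,y,\dots,x',y'$ witnessing $\A^+(m_0,m_1)$ and a segment $\bar x,\bar y,\dots,\bar x',\bar y'$ witnessing $\A^-(m_2,m_3)$.
In each, delete the first and last pairs and exchange the remaining pairs between the two states.
This leaves four damaged states, whose uncovered points are
\[
m_0:\ x,\,y';\qquad m_1:\ y,\,x';\qquad m_2:\ \bar x,\,\bar y';\qquad m_3:\ \bar y,\,\bar x'.
\]

We repair them with different partners.
Superpose the damaged $m_0$ and $m_3$, and add the pairs $(x,\bar y)$ and $(\bar x',y')$.
Separately, superpose the damaged $m_1$ and $m_2$, and add $(\bar x,y)$ and $(x',\bar y')$.
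In each multigraph every point lies on exactly two edges, counting singles and stubs.
Each component is an even cycle or a path, so its edges can be assigned alternately to the two states.
Keep the existing assignment on components without a new pair, and choose one by a fixed rule on the others.
This gives four local states.
In the first multigraph, the points of $B$ carry two stubs and no other point carries any.
Hence the new $m_0$ and $m_3$ have boundary set $B$.

Overall, four pairs inside tame balls were replaced by four others inside those balls, which proves (i).
Cutting the first segment lowers $\Sigma_L(m_0^\circ)$ by at least $\theta L^d-1$.
Cutting the second lowers $\Sigma_L(m_3^\circ)$ by at least $\theta L^d$.
The repair adds two pairs to these states and otherwise only moves edges between them.
This proves (ii).

For (iii), there are at most $K_2^8$ choices of the eight named points.
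Given these and the image, both multigraphs are known.
Removing the two new pairs from either multigraph breaks the affected components into at most four pieces, each with at most two alternating assignments.
There are thus at most $2^8$ choices of the damaged states.
These determine the original quadruple.
Indeed, the exchanged part of the first segment is the component of $y$ in the damaged $(m_0,m_1)$, and likewise for the second.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:tail}.}
Suppose that $\kappa>0$.
Take $\theta,K_1,K_2$, a large $L$, and $a,b$ from Lemma \ref{lem:tournament}.
For large $r$, the event in that lemma occurs with both segments inside $C_r$ with probability at least $1/13$.
Let $C=C_R$, and let $m_0$ be the local state of $M$.
Given $M$, sample $m_1,m_2$ independently from $\Pi_C$.
By Thm.~\ref{thm:kernel}(b) and martingale convergence, the law of their edges inside $C_r$ converges in total variation to that for the replicas $M',M''$.
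We may therefore fix $R$ so large that
\[
\P[\A^+(m_0,m_1)\cap\A^-(m_2,m_0)]\ge1/14.
\]
Let $\chi$ be the conditional probability of this event given $\G_C$.

Obtain $\widetilde M$ from $M$ by independently resampling its edges inside $C$ according to Thm.~\ref{thm:kernel}(c), and let $m_3$ be its local state.
Given $\G_C$, the four states are independent.
The states $m_0,m_3$ have law $\Pi_C(\,\cdot\mid B)$, and $m_1,m_2$ have law $\Pi_C$.
Each of $\A^+(m_0,m_1)$ and $\A^-(m_2,m_3)$ has conditional probability at least $\chi$, so
\begin{equation}\label{eq:lower}
\P[\A^+(m_0,m_1)\cap\A^-(m_2,m_3)]\ge\E\chi^2\ge14^{-2}.
\end{equation}

Put $S_L=\Sigma_L(M)+\Sigma_L(\widetilde M)$.
Given $\G_C$, the contribution to $S_L$ of the edges not inside $C$ is fixed, and the probability of a quadruple is proportional to $\prod_iW(m_i)$.
Lemma \ref{lem:exchange} therefore bounds the left side of Eq.~\eqref{eq:lower} by
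\[
\P\big[S_L>(2Q_++\theta)L^d-3\big]+2^8K_2^{16}\,\P\big[S_L\le(2Q_+-\theta)L^d\big].
\]
The couple $(g,\widetilde M)$ has the same law as $(g,M)$.
By Lemma \ref{lem:lln}, both probabilities tend to zero as $L\to\infty$, uniformly in $R$.
This contradicts Eq.~\eqref{eq:lower}.
Hence $\kappa=0$, that is, $g=p$ almost surely.

It remains to pass from one pair to several.
Let $H\ge0$ be $\T$-measurable and let $h\ge0$ be measurable.
Consider
\[
\E\Big[H\sum h(e_1,\dots,e_k,D)\Big],
\]
where the sum is over distinct pairs of $M$.
Apply Eq.~\eqref{eq:mecke} in $e_2,\dots,e_k$.
The function $M\mapsto H(M\cup\{e_2,\dots,e_k\})$ is again $\T$-measurable.
We may thus replace $\one\{e_1\in M\}$ by $g(e_1)=p(e_1)$.
Reversing Eq.~\eqref{eq:mecke} gives an expression of the same form, with $k-1$ pairs and the function
\[
h'(e_2,\dots,e_k,D)=\sum_{e_1}p\big(e_1;D\setminus(e_2\cup\dots\cup e_k)\big)\,h(e_1,\dots,e_k,D),
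\]
where $e_1$ ranges over pairs of the remaining points.
After $k$ steps we obtain $\E[H\,h^*(D)]$, where $h^*$ does not depend on $H$.
It follows that $\P[e_1,\dots,e_k\in M\mid\T]$ is $\F$-measurable.
A matching is determined by its data and its pairs, so the whole conditional law of $M$ given $\T$ is $\F$-measurable.
Hence $\T=\F$ up to null sets.
The last assertion of the theorem follows from Thm.~\ref{thm:kernel} and forward and backward martingale convergence.
\hfill$\blacksquare$

\section{Proofs of Theorems \ref{thm:local} and \ref{thm:limit}}
For a tile $C$, let $N_C=|D\cap C|$ and define
\[
\psi_C=\sum_{e\text{ inside }C}|p_C^+(e)-p_C^-(e)|+\#\{(x,y)\in M:x\in C,\ y\notin C\},\qquad
\phi_C=\sum_{x\in X\cap C}\varphi(\widehat P_x,\Delta_x).
\]
By Thm.~\ref{thm:kernel}(c), we have $\P[e\in M\mid D]=\E[p_C^+(e)\mid D]$ for every pair $e$ inside $C$.
Consequently, in the finite and stationary models alike,
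\begin{equation}\label{eq:sandwich}
\sum_{x\in X\cap C}\TV(P_x,\widehat P_x)\le\E[\psi_C\mid D].
\end{equation}
Write $\E_t$ for expectation in the stationary model, which is empty when $t=0$, and put $e_R(t)=R^{-d}\E_t\psi_{C_R}$.

\begin{lemma}\label{lem:error}
We have $e_R(t)\le3t$, and $e_R(t)\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Each $X$-point contributes at most $3$ to $\psi_C$.
Let $C=C_R$, and consider a unit cell $z+C_1$ with $C'=z+C_r\subset C$.
For $e$ inside $C'$, the variables $p_C^+(e)-p_{C'}^-(e)$ and $p_C^-(e)-p_{C'}^-(e)$ are conditional expectations of $p_{C'}^+(e)-p_{C'}^-(e)$.
Since $g=p$, Eq.~\eqref{eq:scheffe} shows that pairs from the cell into $C'$ contribute at most $2\delta(r)$ to $\E_t\psi_C$.
Pairs from the cell to the complement of $C'$ contribute at most three times the mean number of such pairs in $M$, which also tends to zero as $r\to\infty$.
The cells not considered form a fraction $O(r/R)$ of $C$.
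Let $R\to\infty$ and then $r\to\infty$.
\end{proof}

In the next two lemmas, $R$ is fixed and $\Psi_C$ denotes any of $\psi_C$, $\phi_C$ and $N_C\one\{N_C>k\}$.
In each case $|\Psi_C|\le KN_C$ for a constant $K$.

\begin{lemma}\label{lem:tile}
Consider a sequence of Poisson models, or of fixed-size models with $n\to\infty$.
Suppose that the values of $s$ converge in $(0,1]$, and that the intensities of the latent pairs with an endpoint in $C$ converge in $L^1$.
Then $\E\Psi_C$ converges to its value in the limiting Poisson model.
\end{lemma}
\begin{proof}
The latent pairs with an endpoint in $C$, marked by which endpoints are retained, converge in total variation.
In the fixed-size case this also uses the bound $\alpha^2/n$ on the distance between $\mathrm{Bin}(n,\alpha/n)$ and $\mathrm{Poisson}(\alpha)$.
If two joint laws are within $\eta$ in total variation, then their conditional laws given the first coordinate are within $2\eta$ on average.
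The quantities $p_C^-$ and $p_C^+$ are conditional probabilities in the corresponding Poisson models, given $D\cap C$ and given $(D\cap C,B)$.
They therefore converge in probability.
Finally, $N_C$ is bounded in $L^2$, which gives uniform integrability.
\end{proof}

\begin{lemma}\label{lem:sum}
Assume (A2) and (A3).
For every $\eps>0$ there is $c>0$ such that, for large $n$,
\[
\P\Big[\Big|\frac1n\sum_C\Psi_C-R^{-d}\int\E_{f(z)}\Psi_{C_R}\,dz\Big|>\eps\Big]\le e^{-cn}.
\]
\end{lemma}
\begin{proof}
Let $C(z)$ be the tile containing $n^{1/d}z$, so that $n^{-1}\sum_C\E\Psi_C=R^{-d}\int\E\Psi_{C(z)}\,dz$.
Let $d_n(z)$ be the $L^1$ distance between $\tau_n(x,y)$ and $f(z)w(y-x)$ over the pairs with an endpoint in $C(z)$.
By (A2) and a change of variables,
\[
\int d_n(z)\,dz\le o(1)+\iint_{x\text{ or }y\in[-R,R]^d}\|f(\cdot+n^{-1/d}x)-f\|_1\,w(y-x)\,dx\,dy\longrightarrow0.
\]
Every subsequence thus has a further subsequence along which $d_n\to0$ almost everywhere.
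Along it, Lemma \ref{lem:tile} gives $\E\Psi_{C(z)}\to\E_{f(z)}\Psi_{C_R}$, after translating the tile to the origin.
Also, $|\E\Psi_{C(z)}|\le2K(2R^df(z)+d_n(z))$.
Generalized dominated convergence shows that the mean of $n^{-1}\sum_C\Psi_C$ has the stated limit.

Adding or removing a latent pair affects at most two tiles.
For fixed $j$, it therefore changes each of
\[
\sum_C\Psi_C\one\{N_C\le j\},\qquad \sum_CN_C\one\{N_C\le j\},\qquad \sum_CN_C
\]
by a bounded amount.
By the bounded differences inequality \citep{McDiarmid}, each deviates from its mean by a fixed multiple of $n$ with exponentially small probability.
In the Poisson case, we apply this conditionally on the number of latent pairs.
That number is Poisson with mean $O(n)$, and the conditional means are Lipschitz functions of it.
The truncation changes $\sum_C\Psi_C$ by at most $K\sum_CN_C\one\{N_C>j\}$, which is $K$ times the difference of the last two sums.
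By the first paragraph, the limit of its mean divided by $n$ is arbitrarily small for large $j$.
The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
By Lemma \ref{lem:error} and dominated convergence, $\int e_R(f(z))\,dz<\eps/4$ for all large $R$.
Put $S=\sum_C\psi_C$.
By Lemma \ref{lem:sum}, the event $\{S>\eps n/2\}$ has exponentially small probability.
Since $S\le3|X|$, the Cauchy--Schwarz inequality shows that $\E[S\one\{S>\eps n/2\}]$ is exponentially small as well.
By Eq.~\eqref{eq:sandwich},
\[
\sum_{x\in X}\TV(P_x,\widehat P_x)\le\eps n/2+\E\big[S\one\{S>\eps n/2\}\mid D\big],
\]
and Markov's inequality completes the proof.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:limit} and Corollary \ref{cor:continuity}}
For every $\eta>0$ there is $K_\eta$ such that $|\varphi(P,\Delta)-\varphi(P',\Delta)|\le\eta+K_\eta\TV(P,P')$.
In the stationary model, Eq.~\eqref{eq:sandwich} then gives
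\begin{equation}\label{eq:score}
\big|\Phi(t,s,w)-R^{-d}\E_t\phi_{C_R}\big|\le\eta t+K_\eta e_R(t).
\end{equation}
In the finite model,
\[
\Big|\sum_{x\in X}\varphi(P_x,\Delta_x)-\sum_C\phi_C\Big|\le\eta|X|+K_\eta\sum_{x\in X}\TV(P_x,\widehat P_x).
\]
Divide by $n$, and apply Lemma \ref{lem:sum}, Thm.~\ref{thm:local} and the Borel--Cantelli lemma.
Integrate Eq.~\eqref{eq:score} with $t=f(z)$.
Letting $n\to\infty$, then $R\to\infty$, and then $\eta\to0$ proves Thm.~\ref{thm:limit}.

For fixed $R$, both $\E_t\phi_{C_R}$ and $e_R(t)$ are continuous in $(t,s,w)$ by Lemma \ref{lem:tile}.
Given a parameter value and $\eps>0$, choose $\eta$ and then $R$ so that the right side of Eq.~\eqref{eq:score} is less than $\eps$ there.
It remains less than $\eps$ in a neighborhood, on which $\Phi$ is therefore within $\eps$ of a continuous function.
As $\eps$ is arbitrary, this proves Cor.~\ref{cor:continuity}.
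\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem[van den Berg(1999)]{vdB} J.~van den Berg. On the absence of phase transition in the monomer-dimer model. In \emph{Perplexing Problems in Probability}. Birkh\"auser, 1999.
\bibitem[Biskup and Richthammer(2015)]{BR} M.~Biskup and T.~Richthammer. Gibbs measures on permutations over one-dimensional discrete point sets. \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem[Chandgotia et~al.(2023)]{CSW} N.~Chandgotia, S.~Sheffield and C.~Wolfram. Large deviations for the 3D dimer model. arXiv:2304.08468, 2023.
\bibitem[Chertkov et~al.(2010)]{CKKVZ} M.~Chertkov, L.~Kroc, F.~Krzakala, M.~Vergassola and L.~Zdeborov\'a. Inference in particle tracking experiments by passing messages between images. \emph{Proc. Natl. Acad. Sci. USA} 107, 2010.
\bibitem[Ding et~al.(2023)]{DWXY} J.~Ding, Y.~Wu, J.~Xu and D.~Yang. The planted matching problem: sharp threshold and infinite-order phase transition. \emph{Probab. Theory Related Fields} 187, 2023.
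\bibitem[El Alaoui and Montanari(2019)]{EM} A.~El Alaoui and A.~Montanari. On the computational tractability of statistical estimation on amenable graphs. arXiv:1904.03313, 2019.
\bibitem[Fan et~al.(2026)]{FWY} Z.~Fan, T.~L.~H.~Wee and K.~Y.~Yang. Bayesian inference of planted matchings: local posterior approximation and infinite-volume limit. arXiv:2603.08542, 2026.
\bibitem[Heilmann and Lieb(1972)]{HL} O.~J.~Heilmann and E.~H.~Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.} 25, 1972.
\bibitem[Jerrum et~al.(2004)]{JSV} M.~Jerrum, A.~Sinclair and E.~Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{J. ACM} 51, 2004.
\bibitem[Klippel et~al.(2026)]{KTW} A.~Klippel, L.~Taggi and W.~Wu. Dimer model and random lattice permutations with general weights. arXiv:2609.29671, 2026.
\bibitem[Kunisky and Niles-Weed(2022)]{KNW} D.~Kunisky and J.~Niles-Weed. Strong recovery of geometric planted matchings. In \emph{Proc. SODA}, 2022.
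\bibitem[Last and Penrose(2017)]{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[Lyons and Schramm(1999)]{LS} R.~Lyons and O.~Schramm. Indistinguishability of percolation clusters. \emph{Ann. Probab.} 27, 1999.
\bibitem[Mahler(2007)]{Mahler} R.~Mahler. \emph{Statistical Multisource-Multitarget Information Fusion}. Artech House, 2007.
\bibitem[McDiarmid(1989)]{McDiarmid} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.
\bibitem[Mike and Maroulas(2018)]{MM} J.~L.~Mike and V.~Maroulas. Nonparametric estimation of probability density functions of random persistence diagrams. arXiv:1803.02739, 2018.
\bibitem[Moharrami et~al.(2021)]{MMX} M.~Moharrami, C.~Moore and J.~Xu. The planted matching problem: phase transitions and exact results. \emph{Ann. Appl. Probab.} 31, 2021.
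\bibitem[Montanari(2008)]{Montanari} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.
\bibitem[Schwengber and Oliveira(2024)]{SO} L.~R.~Schwengber and R.~I.~Oliveira. Geometric planted matchings beyond the Gaussian model. arXiv:2403.17469, 2024.
\bibitem[Sheffield(2005)]{Sheffield} S.~Sheffield. Random surfaces. \emph{Ast\'erisque} 304, 2005.
\bibitem[Taggi(2022)]{Taggi} L.~Taggi. Uniformly positive correlations in the dimer model and macroscopic interacting self-avoiding walk in $\Z^d$, $d\ge3$. \emph{Comm. Pure Appl. Math.} 75, 2022.
\end{thebibliography}
\end{document}
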